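# Supersymmetry breaking by five-branes in heterotic M-theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when five-branes can break supersymmetry in a metastable vacuum of heterotic M-theory, and compute the resulting soft terms. The usual first-order Kähler potential turns out to be insufficient even at arbitrarily weak warping, because the second-order term changes the curvature of the moduli space by a finite amount. Including it, we obtain the stability condition in that limit for any Calabi-Yau, any number of five-branes and any goldstino direction. If one five-brane dominates, the sgoldstino mass squared is $(5-6\kappa)m_{3/2}^2$, where $\kappa\ge1/3$ depends on the wrapped curve. The first-order potential gives $(3\kappa-4)m_{3/2}^2$, so the two stable ranges are disjoint. Two classes of compactifications are then solved to all orders in the warping. With one Kähler modulus, scalars cannot be heavier than gauginos. On a class of elliptic threefolds with small fibre, the scalar masses are universal, $m^2=(m_{3/2}^2+|M|^2)/4$, and five-branes allow metastable vacua with arbitrarily large $m/|M|$.

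## 1 Introduction

The strongly coupled $E_8\times E_8$ heterotic string is described by M-theory on $S^1/Z_2$ [1]. Further compactification on a Calabi-Yau gives a 4-dimensional supergravity in which the Planck and unification scales can be reconciled [2]. Five-branes wrapping holomorphic curves may be added in the bulk [2,3]. They facilitate the construction of three-generation models [4], and their position moduli may take part in the breaking of supersymmetry [3,5].

The Kähler potential of these moduli was obtained to first order in the warping in [6]. With it, Cerdeño and Muñoz [7] studied the soft terms for one Kähler modulus and one five-brane, taking the $F$-terms as free parameters. They found that the five-brane makes it easier to obtain scalar masses $m$ above the gaugino mass $|M|$, also when it is the only source of supersymmetry breaking. First-order soft terms with several Kähler moduli have been studied in [3,8].

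Two other developments are relevant here. Paccetti Correia, Schmidt and Tavartkiladze [9,10] wrote the 5-dimensional theory [11] in superspace, and integrated it to all orders for one Kähler modulus and one five-brane. This formalism was applied to uplifting by bundle moduli in [12]. Independently, it was shown that metastability is controlled by the curvature of the moduli space along the goldstino [13,14]. To our knowledge, that condition has not been worked out for five-brane moduli.

We carry out this analysis here. The metric of a five-brane position is of first order in the warping, and the sectional curvature involves a fourth derivative of $K$ divided by the square of that metric. Second-order terms of $K$ therefore contribute at leading order. With one Kähler modulus they change the curvature from $5/3$ to $-1/3$, and make five-brane dominance stable. They also matter for the soft terms. We will see that $m>|M|$ does not survive in the setting of [7], but that it is realized on elliptic threefolds, with universal masses and in metastable vacua.

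In Sec. 2 we derive the Kähler potential to the required accuracy. The stability constraints are obtained in Sec. 3, first for an arbitrary Calabi-Yau and then for arbitrary warping. The soft terms are computed in Sec. 4, where a three-generation example is given.

## 2 M-theory on $S^1/Z_2\times CY_3$ with five-branes

We work at tree level in the two-derivative 5-dimensional theory, and "all orders" always refers to the warping within this theory. The five-branes are assumed to be several Calabi-Yau radii away from each other and from the fixed planes, so that massive Calabi-Yau modes can be neglected. As in [7], we keep only the dilaton $S$, the Kähler moduli $T^i$ and the five-brane moduli $Z_n$, $n=1,\dots,N$.

### 2.1 4-dimensional effective action

The charges $\beta_O$, $\beta_H$ of the observable and hidden planes and the five-brane classes $\beta_n$ are vectors with $h^{1,1}$ components, whose sum vanishes. In the normalization of [7] the gauge kinetic functions are

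$$f_O=S-\beta_H\cdot T-2\sum_nZ_n\ ,\qquad f_H=S+\beta_H\cdot T\ . \tag{2.1}$$

We write $s=S+\bar S$, $t=T+\bar T$, $\zeta_n=Z_n+\bar Z_n$ and $x_{O,H}=f_{O,H}+\bar f_{O,H}$, and define

$${\cal V}(t)=\tfrac16d_{ijk}t^it^jt^k\ ,\qquad K_0=-\ln{\cal V}\ ,\qquad G_{ij}=\partial_i\partial_jK_0\ ,\qquad k_i=-\partial_iK_0\ .$$

Homogeneity gives $k=Gt$ and $k\cdot t=3$. Norms $\|\cdot\|$ are taken with $G$ for vectors and with $G^{-1}$ for covectors.

Let $y\in[0,1]$ be the orbifold coordinate. The superspace Lagrangian of [9], in the form of eq. (2.11) of [10], is

$$-3\int d^4\theta\,|\phi|^2\,[\,x\,{\cal V}(\tau')\,]^{1/3}\ ,\qquad \tau^i(y)=\int_0^y(\Sigma^i+\bar\Sigma^i)\,dy-V^i\ .$$

Here $\phi$ is the compensator, $(V^i,\Sigma^i)$ are the bulk vector multiplets and $x(y)$ is the Calabi-Yau volume. Since $V^i$ is odd, $\tau(0)=0$ and $\tau(1)=t$. On a segment with flux $q$, the combination $x+q\cdot\tau$ is a $y$-independent chiral field plus its conjugate.

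On the first segment this field is $f_O$, and $q=2\beta_O$. At the $n$-th five-brane $q$ jumps by $2\beta_n$, and the jump of the chiral field defines $2Z_n$. Continuity of the volume places the five-brane at $\beta_n\cdot\tau=\zeta_n$. Thus, with $(a)_+=\max(a,0)$,

$$x(y)=x_O-2\beta_O\cdot\tau-2\sum_n(\beta_n\cdot\tau-\zeta_n)_+\ . \tag{2.2}$$

No separate D-term is added on the five-brane, since it would contain a localized Einstein term, absent at this order. At low energies the $V^i$ are auxiliary, and eliminating them gives

$$K=-3\ln\Omega\ ,\qquad \Omega=\mathop{\rm ext}_{\tau}\int_0^1[\,x\,{\cal V}(\tau')\,]^{1/3}\,dy\ . \tag{2.3}$$

As a check, define $\lambda^i=x^{1/6}\tau'^i/{\cal V}(\tau')^{1/3}$ and $d\tilde y=x^{-2/3}{\cal V}(\tau')^{1/3}dy$. Then $x={\cal V}(\lambda)^2$, and the Euler-Lagrange equations read $\frac{d}{d\tilde y}(\frac12d_{ijk}\lambda^j\lambda^k)=-q_i$. These are the non-linear domain wall equations of [11], with the flux jumping at the five-branes.

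### 2.2 Expansion in the warping

On the straight path $\tau=ty$ the five-brane positions and the average volume are

$$z_n=\frac{\zeta_n}{\beta_n\cdot t}\ ,\qquad X=s-\sum_n\frac{\zeta_n^2}{\beta_n\cdot t}\ . \tag{2.4}$$

By weak warping we mean $X\to\infty$ at fixed $t$ and $z_n$. The expansion parameter is $\epsilon\sim\beta\cdot t/X$. Let us introduce the covector

$$h(y)=\frac1X\Big[b_O-2\beta_Oy-2\sum_n\beta_n(y-z_n)_+\Big]\ ,\qquad b_O=\beta_O+\sum_n\beta_n(1-z_n)^2\ . \tag{2.5}$$

It satisfies $h'=-q/X$ and $\int h\,dy=0$, and on the straight path $x=X(1+h\cdot t)$.

We now set $\tau=ty+\delta$, with $\delta=O(\epsilon)$ vanishing at both ends. The volume changes by $-q\cdot\delta$, and the displacement of the kinks in (2.2) affects the integral only at relative order $\epsilon^3$. We also have

$${\cal V}(t+\delta')^{1/3}={\cal V}(t)^{1/3}\exp\Big(\tfrac13k\cdot\delta'-\tfrac16\|\delta'\|^2+\dots\Big)\ ,\qquad \frac1X\int q\cdot\delta\,dy=\int h\cdot\delta'\,dy\ .$$

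Therefore, with $h_\perp=h-\frac13(h\cdot t)k$,

$$\frac{\Omega}{(X{\cal V})^{1/3}}=1-\int_0^1\Big[\tfrac19(h\cdot t)^2+\tfrac13h_\perp\cdot\delta'+\tfrac16\Big(\|\delta'\|^2-\tfrac13(k\cdot\delta')^2\Big)\Big]dy+O(\epsilon^3)\ .$$

The quadratic form in $\delta'$ is positive except along $t$, which corresponds to reparameterizations of $y$. The extremum is at

$$\delta'=-G^{-1}h_\perp\ . \tag{2.6}$$

Using $\|h_\perp\|^2=\|h\|^2-\frac13(h\cdot t)^2$ we find

$$K=-\ln X+K_0(t)+\frac12\int_0^1\Big[(h\cdot t)^2-\|h\|^2\Big]dy+O(\epsilon^3)\ . \tag{2.7}$$

The first two terms are the Kähler potential of [6] used in [7]. The extremum is non-degenerate up to reparameterizations. By the implicit function theorem, the remainder is then $X^{-3}$ times a smooth function of $1/X$, $t$ and the distinct positions $z_n$, so (2.7) may be differentiated term by term.

### 2.3 Two solvable classes

**Class A** consists of the manifolds with $h^{1,1}=1$. Here $\Omega\propto\int_0^tx^{1/3}d\tau$ directly.

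**Class B** consists of elliptic threefolds in the limit where the fibre modulus $t_f$ is much smaller than the Kähler class $J_B$ of the base. Then ${\cal V}=\frac12t_fJ_B^2$, and charges along the fibre drop out of (2.2). We require the base components of all charges to be multiples of one ample class, and take $J_B$ to be $t$ times that class. This is automatic when the base is $\mathbb P^2$. In general, reversing the components of $J_B$ orthogonal to this class is a symmetry of (2.3), so they can consistently be set to zero. Hölder's inequality now gives the extremum:

$$\int(x\,\tau_f'\,\tau'^2)^{1/3}dy\le t_f^{1/3}\Big(\int x^{1/2}d\tau\Big)^{2/3},\qquad\text{with equality for }\ \frac{d\tau_f}{d\tau}\propto x^{1/2}\ . \tag{2.8}$$

Thus $t_f$ only appears in an additive term $-\ln t_f$ of $K$. We will take the fibre modulus, and any five-branes on the fibre, to have vanishing $F$-terms.

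In both classes the charges are now numbers, and the relevant Kähler potential is

$$K=-p\ln U\ ,\qquad U=\int_0^tx^{\kappa}d\tau\ ,\qquad \kappa=1/p\ ,\qquad r=1+\kappa\ , \tag{2.9}$$

with $p=3$ in class A and $p=2$ in class B.

Let $x_0=x_O,\,x_1,\dots,x_N,\,x_{N+1}=x_H$ be the volumes at the successive branes. The slope after the $n$-th one is $\sigma_n=-2(\beta_O+\beta_1+\dots+\beta_n)$. Integrating each segment,

$$U=\sum_{n=0}^{N+1}c_nx_n^r\ ,\qquad rc_n=\frac1{\sigma_{n-1}}-\frac1{\sigma_n}\ , \tag{2.10}$$

where $1/\sigma_{-1}$ and $1/\sigma_{N+1}$ are to be omitted. For $p=3$ and $N=1$ this is eq. (2.28) of [10]. The $x_n$ are independent linear combinations of $s$, $t$ and $\zeta_n$, and can be used as coordinates. A vanishing slope is treated as a limit, in which (2.9) is regular.

## 3 Constraints on the parameter space

### 3.1 The stability condition

Since $K$ depends only on real parts, the curvature along a vector of $F$-terms is

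$$R=K_{FF\bar F\bar F}-K^{AB}K_{FFA}K_{\bar F\bar FB}\ ,\qquad \hat R=R/|F|^4\ , \tag{3.1}$$

where a subscript $F$ means $F^A\partial_A$. The vacuum energy is $V_0=|F|^2-3m_{3/2}^2$.

We use the following result ([13], and Sec. 2.1 of [14]). At a stationary point, the average mass squared of the two sgoldstinos is

$$m_{sg}^2=2m_{3/2}^2-\hat R\,(3m_{3/2}^2+V_0)\ . \tag{3.2}$$

If it is negative, there is a tachyon for every superpotential. If it is positive, the first three derivatives of the superpotential can be chosen so that the given point, with the given $F$-terms, is a strict local minimum. We call a direction *stable* when $m_{sg}^2>0$, and take $V_0=0$ unless otherwise stated.

### 3.2 Arbitrary Calabi-Yau

Let us expand around a point $(X_0,t_0,z_n^0)$, with $t=t_0+\delta t$. We define $\tilde\zeta_n=\zeta_n-z_n^0\,\beta_n\cdot t$. Then $X=\tilde s-\sum_n\tilde\zeta_n^2/(\beta_n\cdot t)$ exactly, where $\tilde s$ is linear in the moduli. We rescale

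$$\tilde s=X_0(1+\alpha)\ ,\qquad \tilde\zeta_n=\big(\tfrac12X_0\,\beta_n\cdot t_0\big)^{1/2}\chi_n\ .$$

These are linear redefinitions of the chiral fields, so (3.1) keeps its form. We will also need

$$\hat\beta_n=\frac{\beta_n}{\beta_n\cdot t_0}\ ,\qquad \kappa_{mn}=\hat\beta_m\cdot G^{-1}\hat\beta_n\ . \tag{3.3}$$

Each derivative with respect to $\chi_n$ brings a factor $X_0^{1/2}$, and (3.1) contains at most four derivatives. The remainder in (2.7) therefore does not contribute as $X_0\to\infty$. Of the second-order term, exactly the part quartic in $\chi$ survives.

To find that part, write $Xh=b_O+g(y)$, so that

$$X^2\int h_ih_j\,dy=\int g_ig_j\,dy-b_{Oi}\,b_{Oj}\ .$$

For a fixed ordering of the five-branes, the first term on the right is a cubic polynomial in the $z_n$. The part of $b_O$ quadratic in the displacements is $\frac12X_0\sum_n\hat\beta_n\chi_n^2$. The surviving contribution to $K$ is thus

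$$-\tfrac18\sum_{m,n}(1-\kappa_{mn})\chi_m^2\chi_n^2\ . \tag{3.4}$$

The logarithm $-\ln X$ supplies $\frac18(\sum_n\chi_n^2)^2$, which is of the same size. Through fourth order in the fluctuations, and up to a constant and $O(\epsilon^{1/2})$ corrections,

$$K=-\ln(1+\alpha)+K_0(t)+\sum_n\frac{\chi_n^2}{2(1+\alpha)(1+\hat\beta_n\cdot\delta t)}+\frac18\sum_{m,n}\kappa_{mn}\chi_m^2\chi_n^2\ . \tag{3.5}$$

Let $(a,b^i,f_n)$ be the $F$-terms along $(\alpha,t^i,\chi_n)$, so that $|F|^2=|a|^2+\|b\|^2+\sum_n|f_n|^2$. We define

$$\rho_n=\hat\beta_n\cdot b\ ,\qquad \nu=\sum_nf_n^2\ ,\qquad B=\sum_nf_n^2\hat\beta_n\ ,\qquad E=\sum_n|f_n|^2\hat\beta_n\ .$$

The derivatives of (3.5) are

$$K_{FF\alpha}=-2a^2-\nu\ ,\qquad K_{FFi}=K_{0,bbi}-B_i\ ,\qquad K_{FF\chi_n}=-2f_n(a+\rho_n)\ ,$$

$$\begin{aligned}K_{FF\bar F\bar F}={}&6|a|^4+K_{0,bb\bar b\bar b}+\|B\|^2+2\|E\|^2\\&+\sum_n\Big\{4\,{\rm Re}\big[\bar f_n^2(a^2+a\rho_n+\rho_n^2)\big]+8|f_n|^2\big(|a|^2+{\rm Re}(\bar a\rho_n)+|\rho_n|^2\big)\Big\}\ .\end{aligned}$$

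Substituting in (3.1) we obtain

$$\begin{aligned}R={}&2|a|^4+R_0(b)+2\|E\|^2-|\nu|^2+2\,{\rm Re}\big(\bar B_i\Gamma^i_{jk}b^jb^k\big)\\&+4\sum_n\Big\{|f_n|^2\big(|a|^2+|\rho_n|^2\big)+{\rm Re}\big[\bar f_n^2\rho_n(a+\rho_n)\big]\Big\}\ ,\end{aligned} \tag{3.6}$$

where $R_0$ and $\Gamma$ are the curvature and the connection of $K_0$. Whenever the resulting $m_{sg}^2$ is non-zero, this decides the stability of the goldstino direction for sufficiently weak warping.

Let us concentrate on five-brane dominance, $a=b=0$. The choice $F^S=F^T=0$ of [7] holds the hidden gauge coupling fixed, and one could equally hold the observable coupling fixed. Both choices have $a=O(\epsilon^{1/2})$ and coincide in the limit. We normalize $\sum_n|f_n|^2=1$ and define

$$v_n=G^{-1}\hat\beta_n-\tfrac13t\ ,\qquad v=\sum_n|f_n|^2v_n\ . \tag{3.7}$$

Since $k\cdot v=0$, we have $\|E\|^2=\frac13+\|v\|^2$, and therefore

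$$\boxed{\ m_{sg}^2=3m_{3/2}^2\Big(\Big|\sum_nf_n^2\Big|^2-2\|v\|^2\Big)\ } \tag{3.8}$$

The first term is largest when the $f_n$ are real. Hence, in this limit, stable five-brane dominance exists if and only if the convex hull of the $v_n$ meets the ball $\|v\|^2<\frac12$. The condition does not depend on the positions or on the instanton numbers.

For a single five-brane we write $\kappa=\kappa_{11}=\frac13+\|v\|^2$, which agrees with the notation of (2.9). If the term (3.4) is omitted, the same computation gives $\hat R=2-\|B\|^2$. The comparison is as follows.

| Kähler potential | $\hat R$ | $m_{sg}^2/m_{3/2}^2$ | stable for |
|---|---|---|---|
| first order | $2-\kappa$ | $3\kappa-4$ | $\kappa>4/3$ |
| including (3.4) | $2\kappa-1$ | $5-6\kappa$ | $\kappa<5/6$ |

The two rows agree only for $\kappa=1$. This is the value for a five-brane on the torus of $K3\times T^2$, where extended supersymmetry fixes the moduli space.

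The minimum $\kappa=\frac13$ is attained when the curve class is proportional to the square of the Kähler class, and in particular whenever $h^{1,1}=1$. On an elliptic threefold with small fibre, inverting the Hessian of $-\ln(t_fJ_B^2)$ gives $\kappa=1$ for the fibre. For a curve $\cal C$ in the base it gives

$$\kappa=1-\frac{{\cal C}^2\,J_B^2}{2(J_B\cdot{\cal C})^2}\ .$$

Thus a single five-brane on the fibre, or on a curve with ${\cal C}^2\le0$, cannot dominate. One on a base curve can do so precisely when $3\,{\cal C}^2J_B^2>(J_B\cdot{\cal C})^2$.

For $h^{1,1}=1$ all the $\rho_n$ equal $\rho=F^T/t$, and $R_0=6|\rho|^4$, $\Gamma=-2/t$. With $|F|=1$, (3.6) reduces to

$$\frac{m_{sg}^2}{3m_{3/2}^2}=|\nu-2a\rho|^2-\frac43|a|^2\Big(|a|^2+2\sum_n|f_n|^2\Big)\ . \tag{3.9}$$

This is the constraint on the goldstino angles of [7] at weak warping.

The constraint on de Sitter vacua also changes. Without five-branes, $R=2|a|^4+6|\rho|^4\ge\frac12|F|^4$, and (3.2) requires $V_0<m_{3/2}^2$. With one dominant five-brane, $m_{sg}^2=3m_{3/2}^2+V_0/3$, which is positive for every $V_0\ge0$.

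Notice that the stabilizing superpotential must couple the five-branes to the bulk moduli. If $S$ and $T^i$ are frozen by a $Z$-independent sector, the second term of (3.1) is absent. Then $\hat R=\|B\|^2+2\|E\|^2\ge\frac23$, and $m_{sg}^2\le0$ in the limit.

### 3.3 Arbitrary warping

For classes A and B no expansion is needed. We define the weights $w_n=c_nx_n^r/U$, whose sum is one. We also define $u_n=F^n/x_n$, where $F^n$ is the $F$-term along $x_n$, and the moments

$$L=\sum w_nu_n\ ,\quad H=\sum w_n|u_n|^2\ ,\quad P=\sum w_nu_n^2\ ,\quad C=\sum w_n|u_n|^2u_n\ ,\quad Q=\sum w_n|u_n|^4\ .$$

From (2.10), using $pr=p+1$,

$$x_mx_nK_{mn}=r\big[(p+1)w_mw_n-w_n\delta_{mn}\big]\ ,\qquad \frac{K^{mn}}{x_mx_n}=1-\frac{\delta_{mn}}{rw_n}\ ,$$

$$x_nK_{FFn}=rw_n\big[(1-\kappa)u_n^2+2rLu_n+rP-2r(p+1)L^2\big]\ .$$

The two terms of (3.1) are then

$$\begin{aligned}\tfrac1rK_{FF\bar F\bar F}={}&-(1-\kappa)(2-\kappa)Q-4r(1-\kappa)\,{\rm Re}(\bar LC)+r\kappa\big(|P|^2+2H^2\big)\\&-4r^2\,{\rm Re}(\bar PL^2)-8r^2|L|^2H+6r^2(p+1)|L|^4\ ,\\[1ex]\tfrac1rK^{mn}K_{FFm}K_{\bar F\bar Fn}={}&-(1-\kappa)^2Q-4r(1-\kappa)\,{\rm Re}(\bar LC)+r^2|P|^2\\&-4r^2\,{\rm Re}(\bar PL^2)-4r^2|L|^2H+4r^2(p+1)|L|^4\ .\end{aligned}$$

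Subtracting, we find

$$\boxed{\ R=2\kappa|F|^4-r^2|P|^2-(1-\kappa^2)Q\ ,\qquad |F|^2=r\big[(p+1)|L|^2-H\big]\ } \tag{3.10}$$

for any number of five-branes, any charges and any positions with positive volumes.

We can now show that no direction in these sectors is more stable than five-brane dominance at weak warping. Five-brane charges are positive, so the slopes $\sigma_n$ decrease. By (2.10), exactly one weight $w_*$ is then positive, namely the one at the largest volume. It follows that

$$u_*=\frac1{w_*}\Big(L+\sum_{n\ne*}|w_n|u_n\Big)$$

is a convex combination. Jensen's inequality gives $\sum_nw_n\varphi(u_n)\le\varphi(L)$ for every convex function $\varphi$.

Taking $\varphi=|u|^4$ yields $Q\le|L|^4$. Taking $\varphi=|u|^2-{\rm Re}(e^{i\theta}u^2)$ for all $\theta$ yields $|P-L^2|\le D$, where $D=|L|^2-H$. Therefore

$$r^2|P|^2+(1-\kappa^2)Q\le r^2\big(|L|^2+D\big)^2+(1-\kappa^2)|L|^4\le r^2\big(p|L|^2+D\big)^2=|F|^4\ .$$

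That is, $\hat R\ge2\kappa-1$. In particular, for $h^{1,1}=1$ and any superpotential, the lightest modulus in a supersymmetry-breaking vacuum obeys

$$m^2_{\rm lightest}\le3m_{3/2}^2+\tfrac13V_0\ . \tag{3.11}$$

The underlying bound on $m_{sg}^2$ is approached in the limit of Sec. 3.2, and so cannot be improved.

Let us apply (3.10) to the scenario $\beta_O=-2$, $\beta_1=1$, $z=\frac12$ of [7], with $F^S=F^T=0$. By homogeneity we may set $s=2F^Z=1$. Then $(x_0,x_1,x_2)=(1-2t,\,1,\,1+t)$ and $u=(-1/x_0,\,1,\,0)$, and the parameter used in [7] is $e_O=-7t/4$. With $\Delta=2x_2^r-x_0^r-1$,

$$L=\frac{x_0^\kappa-1}{\Delta}\ ,\qquad H=P=-\frac{1+x_0^{\kappa-1}}\Delta\ ,\qquad Q=-\frac{1+x_0^{\kappa-3}}\Delta\ .$$

These expressions give the following values of $m_{sg}^2/m_{3/2}^2$.

| $e_O$ | $\to0$ | $-1/20$ | $-7/16$ | $-1/2$ |
|---|---|---|---|---|
| class A | $3$ | $2.85$ | $0.78$ | $-0.06$ |
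| class B | $2$ | $1.87$ | $0.17$ | $-0.48$ |

The first column reproduces $5-6\kappa$ without using the expansion (2.7). The third shows that stability can persist at strong warping, since there $x_H/x_O=5/2$.

Summarizing, the stability of five-brane dominance at weak warping depends only on the wrapped curves and the Kähler class, through (3.8). In classes A and B, (3.10) extends the condition to the whole range of positions and volumes.

## 4 Soft terms

Let $\tilde K$ be the metric of the observable matter fields, and $Y=e^{-K/3}\tilde K$. Let $\tilde K^{(0)}(t)$ be the metric in the unwarped limit. It is the average over the Calabi-Yau of the inner products of the harmonic one-forms, and is homogeneous of degree $-1$.

The matter action depends only on the geometry at $y=0$. In the frame of (2.3), the external part of the 11-dimensional metric is $x^{-1/3}g_{\mu\nu}$ [11]. This metric, the internal volume and the norm of the one-forms contribute factors $x_O^{-1/3}$, $x_O$ and $x_O^{-1/3}$ to the kinetic term. Hence

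$$Y=x_O^{1/3}\,{\cal Y}(\tau'(0))\ ,\qquad {\cal Y}(t)={\cal V}(t)^{1/3}\tilde K^{(0)}(t)\ , \tag{4.1}$$

where $\cal Y$ has degree zero. For $h^{1,1}=1$ and $N=0$ this agrees with eq. (3.9) of [10].

For $V_0=0$ and holomorphic Yukawa couplings independent of $S$, $T$ and $Z$, the tree-level formulae [15] are

$$M=\partial_F\ln x_O\ ,\qquad m^2=-\partial_{\bar F}\big(Y^{-1}\partial_FY\big)\ ,\qquad A=-3\,\partial_F\ln Y\ . \tag{4.2}$$

The last one is written for the case in which all fields share the same moduli dependence.

Let us first consider five-brane dominance on an arbitrary Calabi-Yau. In the variables of Sec. 3.2, at fixed $t$ and up to $O(\epsilon^{1/2})$ and higher-order fluctuations, we have $x_O=X_0(1+\alpha)$ and $h(0)=\frac12\sum_n\hat\beta_n\chi_n^2$. Then (2.6) gives $\tau'(0)=t-\frac12\sum_nv_n\chi_n^2$, and in the limit

$$m^2=3m_{3/2}^2\;v^i\,{\cal Y}^{-1}\partial_i{\cal Y}\ ,\qquad M,\,A=O(\epsilon^{1/2})\,m_{3/2}\ . \tag{4.3}$$

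These masses come from the exchange of bulk vector multiplets, a mechanism discussed for hidden-plane sources in [16]. The same vector $v$ appears in (3.8). For real $f_n$, a stable vacuum with scalar masses of order $m_{3/2}$ thus requires

$$0<\|v\|^2<\tfrac12\ . \tag{4.4}$$

In class A we have $v=0$. In fact $\cal Y$ is constant, and (4.1) and (4.2) immediately give

$$m^2=\tfrac13|M|^2\ ,\qquad A=-M\ , \tag{4.5}$$

for any warping and any goldstino direction. The action of [7] has $Y=3X^{1/3}(1+e_O/3)$, which equals $3x_O^{1/3}$ to first order. The departures from (4.5) found there, including $m>|M|$, therefore originate in terms beyond the accuracy of that action.

Class B has $\|v\|^2=\frac16$ and lies inside (4.4). We take the observable bundle to be given by a spectral cover [17] with reduced matter curves. We compute $\tilde K^{(0)}$ in the usual leading-order approximation, in which the wave functions are Gaussians around these curves and isolated special points are neglected. The localization of the matter metric for ramified covers is studied in [18].

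Near a generic point of a matter curve, let $\xi$ be the normal coordinate in the base and $w$ the fibre coordinate. The transverse metric is $g_1t\,|d\xi|^2+g_2t_f|dw|^2$, and $\bar\partial_A=\bar\partial+c\,\xi\,d\bar w$, with $g_1$, $g_2$ and $c$ independent of $t$ and $t_f$. The one-form

$$\psi\,e^{-\mu|\xi|^2}\Big(d\bar w-\frac\mu c\,d\bar\xi\Big)\ ,\qquad \mu=|c|\Big(\frac{g_1t}{g_2t_f}\Big)^{1/2},$$

is closed and coclosed. Its cohomology class is fixed by the section $\psi$ on the curve. Its squared norm is $2|\psi|^2e^{-2\mu|\xi|^2}/(g_2t_f)$, whose average scales as $1/(\mu t_f)$. For all matter fields, up to constant matrices,

$$\tilde K^{(0)}\propto(t\,t_f)^{-1/2}\ ,\qquad {\cal Y}\propto(t/t_f)^{1/6}\ . \tag{4.6}$$

This is the heterotic counterpart of the modular weight $\frac12$ used for matter curves in F-theory [19].

According to (2.8), at the observable plane $d\tau_f/d\tau=t_fx_O^{1/2}/U$. Inserting this in (4.1) and dividing by $\Omega\propto t_f^{1/3}U^{2/3}$, we obtain

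$$\tilde K\propto x_O^{1/4}(U\,t_f)^{-1/2}\ .$$

At fixed $t_f$ this means $\ln Y=\frac14\ln x_O-\frac1{12}K$, up to a constant. Since $K_{F\bar F}=3m_{3/2}^2$ and $K_F=-3L$, the soft terms are

$$\boxed{\ m^2=\tfrac14\big(m_{3/2}^2+|M|^2\big)\ ,\qquad A=-\tfrac34(M+L)\ ,\qquad M=u_0\ } \tag{4.7}$$

They are universal, and they hold to all orders in the warping for any number of five-branes. No goldstino direction of this sector has to be discarded because of negative $m^2$. Scalars are heavier than gauginos exactly when $|M|<m_{3/2}/\sqrt3$.

Two limits can be checked. If all the $u_n$ are equal, then $L=M$ and $|M|=m_{3/2}$, and we recover the modulus-dominated relations $m^2=|M|^2/2$ and $A=-3M/2$ of [19]. For five-brane dominance at weak warping, both (4.3) and (4.7) give $m=m_{3/2}/2$. At the stable class B point $e_O=-1/20$ of Sec. 3.3 we find $|M|\approx0.43\,m_{3/2}$ and $m\approx0.54\,m_{3/2}$.

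Let us finally give a three-generation example. We take as base the del Pezzo surface $dP_8$, for which $c_1^2=1$ and $c_2=11$. The hidden bundle is trivial, and the observable one is an $SU(5)$ spectral cover bundle with class $\eta=6c_1$ and twist $\lambda=\frac12$. By the formulae of [17,20], the net number of generations is $\lambda\,\eta\cdot(\eta-5c_1)=3$. The five-brane class has base component $12c_1-\eta=6c_1$ and contains $c_2+16c_1^2=27$ fibres, so it is effective.

With $J_B=t\,c_1$ and one five-brane on a smooth curve of class $6c_1$, the model belongs to class B, with $\beta_O=0$ and $\beta_1=-\beta_H=6$. We let this five-brane break supersymmetry with $T$ and the observable gauge coupling held fixed, so that $M=u_0=0$.

Set $x_O=2F^Z=1$ and $\omega=x_H$. Then $u_2=1/\omega$ and $w_2=-\omega^{3/2}/\Delta$, where now

$$\Delta=1-\omega^{3/2}+\frac{3z(1-\omega)}{2(1-z)}\ .$$

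In the limit $\sigma_0\to0$ we have $u_1\to0$ and $w_1u_1\to1/\Delta$. The moments are therefore

$$L=\frac{1-\sqrt\omega}\Delta\ ,\qquad H=P=-\frac{\omega^{-1/2}}\Delta\ ,\qquad Q=-\frac{\omega^{-5/2}}\Delta\ ,$$

and (3.10) gives

$$\hat R=1-\frac{1-\Delta/(3\omega^{3/2})}{\big[1+3\sqrt\omega\,(1-\sqrt\omega)^2/\Delta\big]^2}\ . \tag{4.8}$$

For instance, $z=\frac12$ and $\omega=0.81$ give $\Delta=0.556$ and $\hat R\approx0.322$. Thus

$$m_{sg}^2\approx1.03\,m_{3/2}^2\ ,\qquad m=\tfrac12m_{3/2}\ ,\qquad M=0\ ,\qquad |A|\approx0.13\,m_{3/2}\ . \tag{4.9}$$

Stability is an open condition. Turning on a small $u_0$ therefore gives stable directions with every sufficiently large value of $m/|M|$.

Summarizing, five-branes cannot raise $m/|M|$ when there is a single Kähler modulus. In class B they can make the tree-level ratio as large as desired, at finite warping and with the five-brane far from both planes.

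## 5 Conclusions

We have obtained the condition for five-branes to break supersymmetry in a metastable vacuum of heterotic M-theory. At weak warping it is given by (3.6) and (3.8), for any Calabi-Yau and any number of five-branes. For one dominant five-brane, every curve that is stable according to the first-order Kähler potential is in fact unstable, and every stable curve is excluded by that potential. For two classes of compactifications we have extended the condition to all orders, and shown that five-brane dominance at weak warping maximizes the sgoldstino mass.

We have also found where the spectrum with scalars heavier than gauginos, proposed in [7], is realized. It needs more than one Kähler modulus. On the elliptic threefolds of class B it follows from the universal relation (4.7), and it is compatible with metastability and with three generations.

These results have some limitations. The instabilities hold for every superpotential of the moduli considered, whereas the stable vacua require a suitable one, which we have not derived from a specific set of instantons. Relation (4.7) relies on the small-fibre limit and on the leading-order matter metric (4.6). The required hierarchies can be arranged at small gauge coupling, but we have not estimated the corrections at $\alpha_O\approx1/24$. Loop effects will dominate the gaugino mass near $M=0$. The muon anomalous magnetic moment and the neutralino-nucleon cross-section remain to be evaluated with the boundary conditions (4.7).
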